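# MEAN SQUARED ERROR OF EMPIRICAL BEST PREDICTOR UNDER CROSSED RANDOM EFFECTS

Claude

*Autonomous unpublished manuscript*

In a generalized linear mixed model, the empirical best predictor (EBP) of a mixed effect is its conditional mean given the data, evaluated at the ML estimator. When the random effects are crossed, neither the predictor nor the likelihood splits into independent pieces, and the usual second-order theory of mean squared error (MSE) is unavailable. We develop a theory valid to all orders in the small area setting, where each random effect enters a bounded number of observations. It covers logistic models with any number of crossed or correlated factors, and a large class of Poisson models. No weak dependence condition is imposed. We obtain a Prasad–Rao approximation to the MSE. We then prove that finitely many bootstrap corrections make the bias of the MSE estimator, and the coverage error of a prediction interval, smaller than any prescribed power of the sample size. The classical orders of magnitude hold for two crossed factors, up to an arbitrarily small power, but in general they can fail for every predictor.

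**1. Introduction.** We study a generalized linear mixed model (GLMM) in which, given an $m\times1$ vector $v$ of random effects, the observations $y_1,\dots,y_n$ are independent with

$$
\mathrm P(y_j\mid v)\propto\exp\{y_j\eta_j-b(\eta_j)\},\qquad \eta=o+X\beta+Zv,\qquad v\sim N(0,Q(\sigma)^{-1}).\tag{1.1}
$$

Here $b(\eta)=\log(1+e^\eta)$ for the logistic model and $b(\eta)=e^\eta$ for the Poisson model. Binomial responses are obtained by repeating rows. The offset $o$ and the matrices $X$ and $Z$, with rows $x_j'$ and $z_j'$, are known. The unknown parameter $\theta=(\beta',\sigma')'$ has fixed dimension.

The leading example is the ANOVA model with $q$ factors,

$$
\eta_j=o_j+x_j'\beta+v_{1,i_1(j)}+\dots+v_{q,i_q(j)},\tag{1.2}
$$

where $i_a(j)$ is the level of factor $a$ for observation $j$ and the $v_{a,i}$ are independent $N(0,\sigma_a)$. The factors may be crossed in an arbitrary incomplete pattern. Conditional autoregressions for disease mapping are also of the form (1.1).

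Let $\mu=\mu(v,\theta)$ be a mixed effect, such as $x'\beta+z'v$ or a small area proportion. Its best predictor is $t(\theta)=\mathrm E_\theta(\mu\mid y)$. The EBP is $t(\hat\theta)$, where $\hat\theta$ is the ML estimator, and its MSE is

$$
M(\theta)=\mathrm E_\theta[t(\hat\theta)-\mu]^2=g_1(\theta)+\mathrm E_\theta[t(\hat\theta)-t(\theta)]^2,\tag{1.3}
$$

where $g_1(\theta)=\mathrm E_\theta w(\theta)$ and $w(\theta)=\operatorname{var}_\theta(\mu\mid y)$. The naive estimator $w(\hat\theta)$ ignores the estimation of $\theta$. The accepted standard is a second-order unbiased estimator of $M(\theta)$, which in our setting means one with bias $o(n^{-1})$.

For normal linear mixed models this standard has been met. Kackar and Harville (1984) approximated the cost of estimating the variance components. Prasad and Rao (1990) gave second-order unbiased estimators for basic small area models, and Datta and Lahiri (2000) treated ML and REML estimation for independent clusters. Das, Jiang and Rao (2004) removed the independence, so that crossed ANOVA models are covered. Chatterjee, Lahiri and Li (2008) obtained accurate bootstrap prediction intervals in similar generality. These results use the fact that the predictor is linear, and the score quadratic, in a normal vector.

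For binary and count data, Jiang and Lahiri (2001), Jiang, Lahiri and Wan (2002), Jiang (2003) and Hall and Maiti (2006) obtained second-order unbiased estimators when the areas are independent. Torabi (2019) applied Taylor expansions to spatial GLMMs, and Jiang and Torabi (2020) proposed a general Monte Carlo correction, called Sumca. Such arguments start from regularity properties of $\hat\theta$ and $t(\cdot)$ that are routine for independent areas. We know of no proof of these properties for crossed designs with bounded replication.

Indeed, even first-order theory for crossed GLMMs is recent. Jiang (2013) proved consistency of the ML estimator. Jiang (2025) proved asymptotic normality by Laplace approximation, a method that needs the number of observations per random effect to grow. When that number is bounded, the conditional law of $v$ remains non-normal, and $t(\theta)$ is a ratio of integrals whose dimension is of order $n$.

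Our main purpose is to solve the MSE problem in this setting, to all orders. We attach to the model an explicit exponent $\alpha\in(0,1]$, and show that each bootstrap correction gains a factor $n^{-\alpha}$ in the bound on the bias of the MSE estimator. The same holds for the coverage error of a prediction limit. For two crossed factors $\alpha=1$, so the double bootstrap and Sumca have bias $O(n^{-2+\varepsilon})$ for every $\varepsilon>0$.

The obstacle is that conditional correlations need not be summable, since neighborhoods in a crossed design can grow faster than correlations decay. We show that conditional cumulants of every order are nevertheless summable to one fixed power $p<2$. It follows that the relevant risk functions are almost polynomial in $\theta$ on balls much larger than the estimation error, and this is what the bootstrap needs.

Several ingredients are borrowed. The covariance representation is that of Helffer and Sjöstrand (1994), and its iteration follows the cumulant formula of Nourdin and Peccati (2010). Differentiating the Langevin flow is familiar from Stein's method [Mackey and Gorham (2016)], and passing from $p=2$ to nearby $p$ by interpolation is the idea of Meyers (1963). Bootstrap iteration is due to Hall and Martin (1988) and, for prediction, Beran (1990). Its link with smoothness and polynomial approximation is studied by Jiao and Han (2020) and Koltchinskii and Zhilova (2021).

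Section 2 states the conditions, gives a representation of $\hat\theta-\theta$ and checks the conditions for the ANOVA model. Section 3 treats approximation of the MSE. Section 4 contains the main results on MSE estimation and prediction limits. Complete proofs are given in Section 5.

**2. Asymptotic representation of $\hat\theta-\theta$.** The parameter space $\Theta$ is a fixed compact convex set with nonempty interior $\Theta^{\mathrm o}$. We write $\theta$ for the true value, $\tau$ for a generic value and $l(\tau)$ for the loglikelihood. Dots denote derivatives in the parameter. Let $U=\dot l(\theta)$ and $I(\theta)=\mathrm E_\theta UU'$, and let $\hat\theta$ be any global maximizer of $l$ over $\Theta$. Constants such as $c,C,L,\lambda$ are positive and do not depend on $n$. The following conditions are assumed in all the theorems.

(i) We have $m\le Ln$. The entries of $o$, $X$ and $Z$ are bounded, and each row and column of $Z$ has at most $L$ nonzero entries. Each row of $Q$ has at most $L$ entries that are not identically zero. The entries of $Q$ are infinitely differentiable, with derivatives of each order $k\geq 0$ bounded uniformly in $n$, and $Q(\sigma)\ge\lambda I_m$ on $\Theta$.

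(ii) There is a constant $\Lambda\ge0$ such that, for all $\sigma$ and all diagonal $D$ with entries in the range of $b''$, the matrix $H=Q(\sigma)+Z'DZ$ satisfies

$$
\sum_{k\ne i}|H_{ik}|\le H_{ii}+\Lambda,\qquad 1\le i\le m .
$$

(iii) For all $\theta,\tau\in\Theta$, $\ \sum_y\{\mathrm P_\theta(y)\mathrm P_\tau(y)\}^{1/2}\le\exp(-cn|\theta-\tau|^2)$.

Condition (i) is the analogue of bounded area sample sizes. Condition (iii) is the usual Hellinger form of identifiability at rate $\sqrt n$.

For the logistic model, (ii) follows from (i), because $b''\le1/4$. For the Poisson model, it follows from (i) if every row of $Z$ has at most one nonzero entry, or two of equal absolute value. No smallness of $\Lambda$ is required. Define

$$
\alpha=\frac{\lambda}{\lambda+\Lambda}\in(0,1].\tag{2.1}
$$

The quantity $n^\alpha$ plays the role of an effective sample size.

For a random or nonrandom quantity $F$ and a number $a$ lying between two powers of $n$, we write $F\prec a$, or $F=O_\prec(a)$, if

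$$
\sup_{\theta\in\Theta_0}(\mathrm E_\theta|F|^k)^{1/k}=O(n^\varepsilon a)
$$

for every $\varepsilon>0$, every $k\ge1$ and every compact $\Theta_0\subset\Theta^{\mathrm o}$.

THEOREM 2.1. *The eigenvalues of $I(\theta)$ are at least $cn$, $U\prec\sqrt n$, and*

$$
\hat\theta-\theta=I(\theta)^{-1}U+O_\prec(n^{-(1+\alpha)/2}).\tag{2.2}
$$

Condition (iii) can be checked from pairs of observations, in the spirit of the subset argument of Jiang (2013). Put $u_j=1_{(y_j>0)}$.

PROPOSITION 2.1. *Assume* (i). *Let $\mathcal M$ be a set of pairs $(j,k)$, with $j=k$ allowed, in which each index occurs a bounded number of times. Then* (iii) *holds if*

$$
\sum_{(j,k)\in\mathcal M}|\mathrm E_\theta u_ju_k-\mathrm E_\tau u_ju_k|\ge cn|\theta-\tau|,\qquad\theta,\tau\in\Theta.\tag{2.3}
$$

2.1. *The ANOVA model.* Consider (1.2), with all variance components in an interval $[\sigma_{\min},\sigma_{\max}]\subset(0,\infty)$.

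PROPOSITION 2.2. *Suppose that $o$ and $X$ have bounded entries, $\lambda_{\min}(X'X)\ge cn$, and every level occurs at least once and at most $L$ times. Suppose also that, for each factor, at least $cn$ pairs of observations share a level of that factor and of no other. Then* (i)–(iii) *hold in the following cases:*

(a) *logistic or Poisson responses and $q\le2$, with $\alpha=1$;*

(b) *logistic responses and any $q\ge3$, with $\alpha=\min[1,\,4/\{(q-2)L\sigma_{\max}\}]$.*

No balance, and no replication within cells, is needed for crossed factors.

2.2. *Correlated effects and overdispersion.* Suppose that $Z=I_n$ and $Q=\sigma_1I_n+\sigma_2K$, where $K$ is the Laplacian of a graph of bounded degree, $\sigma_1\ge\lambda$ and $\sigma_2\ge0$. Then (i) and (ii) hold for both responses, with $\alpha=1$.

Next, suppose that a Poisson model satisfying (i) also has independent observation-level normal effects $e$, with variance bounded away from zero. Taking $(v,Zv+e)$ as the vector of random effects preserves (i) and leaves one nonzero entry in each row of the design. Thus (ii) holds for any number of crossed factors. In both examples only (iii) remains to be checked.

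**3. MSE approximation.** Put $\Omega(v)=1+\|v\|_\infty+\max_jb(z_j'v)$. A smooth function $f(v,\tau)$ is called *local* if it involves a bounded number of coordinates of $v$, and its partial derivatives of each order $k\ge0$ are bounded by $C_k\Omega(v)^{C_k}$. A *local family* consists of $O(n)$ local functions with common constants, such that each coordinate of $v$ enters a bounded number of them.

From now on the target $\mu$ is a local function or a weighted average of local functions. Examples are $\eta_j$, $b'(\eta_j)$ and poststratified means of these. Define

$$
g_3(\theta)=\mathrm E_\theta\{\dot t(\theta)'I(\theta)^{-1}\dot t(\theta)\}.
$$

Since $\theta$ includes $\beta$, this combines the terms called $g_2$ and $g_3$ in the linear theory.

THEOREM 3.1. *We have $g_3(\theta)\prec n^{-\alpha}$ and*

$$
M(\theta)=g_1(\theta)+g_3(\theta)+O_\prec(n^{-3\alpha/2}).\tag{3.1}
$$

*If the targets $\mu_\nu$ form a local family, then, in obvious notation,*

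$$
\sum_\nu g_{3\nu}(\theta)\prec1,\qquad\sum_\nu|M_\nu(\theta)-g_{1\nu}(\theta)-g_{3\nu}(\theta)|\prec n^{-\alpha/2}.\tag{3.2}
$$

For two crossed factors, the error in (3.1) is therefore $o(n^{-1})$ for every target. For any $\alpha$, the error is $o(n^{-1})$ on average over a family of at least $cn$ areas. For individual areas, however, the cost of not knowing $\theta$ can be far larger than $n^{-1}$.

PROPOSITION 3.1. *For every $\varepsilon>0$ there is a sequence of logistic models satisfying* (i)–(iii), *with $\theta=\beta\in[-1,1]$ and $\mu=v_1$, such that for large $n$ every predictor $T$ satisfies*

$$
\max_{\theta\in\{0,\,n^{-1/2}\}}\{\mathrm E_\theta(T-\mu)^2-g_1(\theta)\}\ge n^{-\varepsilon}.
$$

Hence no universal positive constant can replace $\alpha$ in Theorem 3.1. We do not claim that (2.1) is the best exponent for a given design.

**4. Estimation of MSE.** Let $\mathrm{mse}_1$ be either the naive estimator $w(\hat\theta)$ or the parametric bootstrap estimator $M(\hat\theta)$. Define recursively

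$$
d_k(\theta)=\mathrm E_\theta(\mathrm{mse}_k)-M(\theta),\qquad\mathrm{mse}_{k+1}=\mathrm{mse}_k-d_k(\hat\theta).\tag{4.1}
$$

Each step subtracts the bootstrap estimate of the current bias. With the first choice, $\mathrm{mse}_2$ is the Sumca estimator. With the second, it is the additive double bootstrap estimator.

THEOREM 4.1. *For either choice of $\mathrm{mse}_1$ and every fixed $k\ge1$,*

$$
\mathrm E_\theta(\mathrm{mse}_k)=M(\theta)+O_\prec(n^{-k\alpha}).\tag{4.2}
$$

*Moreover, $\mathrm{mse}_k-\mathrm{mse}_1\prec n^{-\alpha}$.*

COROLLARY 4.1. *The bias of $\mathrm{mse}_k$ is $o(n^{-K})$ whenever $k>K/\alpha$. In particular, the logistic ANOVA model of Proposition* 2.2 *has a second-order unbiased MSE estimator for any number of crossed factors. For two factors, with logistic or Poisson responses, Sumca and the double bootstrap have bias $O(n^{-2+\varepsilon})$ for every $\varepsilon>0$.*

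The steps in (4.1) are linear, so replacing the bootstrap expectations by averages over simulated samples does not change the bias. If $g_1\ge c$ and $\mathrm{mse}_1=M(\hat\theta)$, the last assertion of the theorem shows that $\mathrm{mse}_k$ is negative with probability smaller than every power of $n$. Its positive part then also satisfies (4.2).

4.1. *Prediction limits.* Let $\mu=x'\beta+z'v$, where $x$ is bounded, $z$ has a bounded number of nonzero entries and $c\le|z|\le C$. Fix $\omega\in(0,1)$ and put $T_0=t(\hat\theta)$. Let $q_k(\theta)$ be the $\omega$-quantile of $\mu-T_k$ under $\mathrm P_\theta$, and put $T_{k+1}=T_k+q_k(\hat\theta)$.

THEOREM 4.2. *For every fixed $k\ge1$,*

$$
\mathrm P_\theta(\mu\le T_k)=\omega+O_\prec(n^{-k\alpha}).\tag{4.3}
$$

Two values of $\omega$ give a two-sided interval. The discreteness of the data places no limit on the attainable order.

4.2. *Scope.* The results concern the exact ML estimator and the exact EBP, at interior parameter values. They do not cover designs whose replication grows with $n$. Nor do they cover Poisson models that violate (ii), such as those with three crossed factors and no observation-level effect.

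**5. Proofs.** Sections 5.1–5.4 develop the tools, and the remaining subsections follow the order of the statements. Throughout,

$$
\rho=n^{(1-\alpha)/2},\qquad\delta=n^{-\alpha/2}=\rho/\sqrt n .
$$

The exponent $p$ ranges over $(2/(1+\alpha),2]$, so that $n^{1-1/p}$ can be made smaller than $n^\varepsilon\rho$ for any $\varepsilon>0$. For an array, $\|\cdot\|_p$ is the $\ell_p$ norm of its entries.

5.1. *Preliminaries.* A quantity is *negligible* if it is $\prec n^{-K}$ for every $K$. An event is *overwhelming* if its complement has negligible probability. A statistic is *polynomially bounded* if $|F(y)|\le C(n+|y|)^C$ for all $y$. Since $|y|\prec\sqrt n$, the values of such a statistic outside an overwhelming event contribute a negligible amount. We use this without further comment.

The conditional law $\pi_\tau$ of $v$ given $y$ has density proportional to $e^{-V}$, where

$$
V(v)=\tfrac12v'Qv+\sum_j\{b(\eta_j)-y_j\eta_j\},\qquad\nabla^2V=Q+Z'DZ\ge\lambda I_m .
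$$

Expectations and joint cumulants under $\pi_\tau$ are written $\langle\cdot\rangle_\tau$ and $\kappa$. Strong log-concavity gives [Bakry, Gentil and Ledoux (2014)]

$$
\kappa(f,f)\le\lambda^{-1}\langle|\nabla f|^2\rangle,\qquad\langle e^{a'(v-\langle v\rangle)}\rangle\le e^{|a|^2/(2\lambda)}.\tag{5.1}
$$

Put $B=B(\tau,y)=\exp\{\sqrt{\log n}+\|\langle v\rangle_\tau\|_\infty\}$. For $u\geq1$, (5.1) and Jensen's inequality give

$$
\langle\exp(k\|v-\langle v\rangle\|_\infty)\rangle\le(2m)^{1/u}e^{k^2u/(2\lambda)}.
$$

Taking $u=\sqrt{\log n}$, we obtain, for each fixed $k$,

$$
\langle\exp(k\|v\|_\infty)\rangle\le CB^C.\tag{5.2}
$$

The same argument under the normal law of $v$ gives $\exp(\|v\|_\infty)\prec1$. Since $\langle v\rangle_\theta=\mathrm E_\theta(v\mid y)$, it follows that $B(\theta,y)\prec1$.

We call a function or family *weakly local* if the definition in Section 3 holds with $\exp(\|v\|_\infty)$ in place of $\Omega(v)$. Local functions are weakly local. For a weakly local family, (5.1) and (5.2) bound the variance of $\sum c_\nu f_\nu$ by $CB^C|c|^2$. Thus, if $G$ is the sum of another such family,

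$$
\kappa(G,G)\le CB^Cn,\qquad\sum_\nu\kappa(f_\nu,G)^2\le CB^Cn.\tag{5.3}
$$

Let $(V_\nu)$ be the local family formed by the $b(\eta_j)$ and the nonzero $Q_{ik}v_iv_k/2$. It does not depend on $y$, and

$$
\dot l(\tau)=(y'X,0)'+\tfrac12\partial_\tau\log\det Q-\sum_\nu\langle\dot V_\nu\rangle_\tau,\tag{5.4}
$$

$$
\partial_\tau\kappa(f_1,\dots,f_k)=\sum_i\kappa(f_1,\dots,\dot f_i,\dots,f_k)-\sum_\nu\kappa(f_1,\dots,f_k,\dot V_\nu).\tag{5.5}
$$

Every derivative of $\log\det Q$ is $O(n)$.

We also need a crude bound valid for all $\tau$ and $y$. We have

$$
V\ge\lambda|v|^2/4+\sum_j b(\eta_j)-C(n+|y|^2)
$$

everywhere, and $V\le C(n+|y|^2)$ on the unit cube. Hence

$$
\Big\langle\exp\Big\{\lambda|v|^2/8+\sum_jb(\eta_j)\Big\}\Big\rangle\le\exp\{C(n+|y|^2)\}.
$$

By Jensen's inequality every moment $\langle\Omega^k\rangle_\tau$ is polynomially bounded, uniformly on $\Theta$. So are $\dot l(\tau)$, $\langle f\rangle_\tau$ for local $f$, and all their derivatives.

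5.2. *Summability of conditional cumulants.* The next lemma is the key estimate. What matters is that $p$ does not depend on $k$.

LEMMA 5.1. *Let $f$ be weakly local, and let $(g^1_\nu),\dots,(g^k_\nu)$ be weakly local families. Then, for all $\tau$ and $y$,*

$$
\sum_{\nu_1,\dots,\nu_k}|\kappa(f,g^1_{\nu_1},\dots,g^k_{\nu_k})|^p\le CB^C,
$$

*where $C$ may depend on $k$ and $p$.*

PROOF. *Step 1: the linearized flow.* Let $v_t=v_t(x)$ solve

$$
dv_t=-\nabla V(v_t)\,dt+\sqrt2\,dW_t,\qquad v_0=x,
$$

where $W$ is a Brownian motion. The solution is global, is smooth in $x$ and leaves $\pi_\tau$ invariant. Let $\Phi(t,s)$ be the propagator of the linear equation $d\xi/dt=-\nabla^2V(v_t)\xi$.

The $\ell_2$ operator norm of $\Phi(t,s)$ is at most $e^{-\lambda(t-s)}$. By (ii), its $\ell_\infty$ operator norm is at most $e^{\Lambda(t-s)}$. Put $a=2/p-1$, so that $0\le a<\alpha$. The Riesz–Thorin theorem, applied to the transpose, gives

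$$
\|\Phi(t,s)'\|_{p\to p}\le e^{-\lambda_p(t-s)},\qquad\lambda_p=(1-a)\lambda-a\Lambda>0.\tag{5.6}
$$

*Step 2: higher derivatives of the flow.* Let $Y_k(t)$ be the linear map $\xi\mapsto\nabla_x^k(\xi'v_t)$ from vectors to $k$-way arrays. For $h\ge2$, contracting $\nabla^{h+1}V(v)$ with $\xi$ gives

$$
\sum_jb^{(h+1)}(\eta_j)(z_j'\xi)\,z_j^{\otimes h}.
$$

By (i), the $\ell_p$ norm of this array is at most $Ce^{C\|v\|_\infty}\|\xi\|_p$. Also, the $\ell_p$ operator norm of a tensor product of matrices is at most the product of their norms, as one sees by applying one factor at a time.

Differentiate the equation for $v_t$ in $x$ and use variation of constants. For $k\ge2$ this gives

$$
\|Y_k(t)\|_{p\to p}\le C\sum_{\mathcal P}\int_0^te^{-\lambda_p(t-s)}e^{C\|v_s\|_\infty}\prod_{A\in\mathcal P}\|Y_{|A|}(s)\|_{p\to p}\,ds,
$$

where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$ into at least two blocks. Note that $Y_1(t)=\Phi(t,0)'$. If $x$ is drawn from $\pi_\tau$, then (5.2), Hölder's inequality and induction on $k$ give, for each $r\geq1$,

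$$
(\mathrm E\|Y_k(t)\|_{p\to p}^r)^{1/r}\le CB^Ce^{-\lambda_pt}.\tag{5.7}
$$

*Step 3: the Poisson equation.* Let $F$ be a smooth array-valued function whose derivatives grow at most exponentially. Define

$$
RF(x)=\int_0^\infty\{\mathrm EF(v_t(x))-\langle F\rangle\}\,dt .
$$

Since $|v_t(x)-v_t(x')|\le e^{-\lambda t}|x-x'|$, comparison with a stationary solution shows that the integral converges. It also shows that (5.7) holds for a fixed starting point $x$, with a constant that depends on $n$ and $y$ and grows at most exponentially in $x$. We may therefore differentiate under the integral, and the derivatives of $RF$ grow at most exponentially.

The generator of $v_t$ maps $RF$ to $\langle F\rangle-F$. For $G$ of the same growth, integration by parts gives

$$
\langle(F-\langle F\rangle)G\rangle=\langle\Gamma_GF\rangle,\qquad\Gamma_GF=\sum_i(\partial_iRF)\,\partial_iG.\tag{5.8}
$$

Call $F$ *controlled* if $\langle\|\nabla^kF\|_p^r\rangle\le CB^C$ for all $k,r\ge1$, with $C$ independent of $n$. The chain rule gives

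$$
\|\nabla^k_xF(v_t)\|_p\le\sum_{\mathcal P}\|(\nabla^{|\mathcal P|}F)(v_t)\|_p\prod_{A\in\mathcal P}\|Y_{|A|}(t)\|_{p\to p},
$$

where the sum is now over all partitions. By (5.7), stationarity and Hölder's inequality, $RF$ is controlled whenever $F$ is.

Let $(g_\nu)$ be a weakly local family and let $h\ge0$. The map $\xi\mapsto(\sum_i\xi_i\partial_i\nabla^hg_\nu)_\nu$ has a bounded number of nonzero entries in each row and column. Its $\ell_p$ operator norm is therefore at most $Ce^{C\|v\|_\infty}$. By Leibniz's rule, if $F$ is controlled, so is the array $(\Gamma_{g_\nu}F)_\nu$. The $\ell_p$ norm of this array itself has moments at most $CB^C$.

*Step 4: cumulants.* Apply (5.8) to the powers of $G=\sum_is_iG_i$. This gives the identity of formal power series

$$
\langle Fe^G\rangle/\langle e^G\rangle=\langle F\rangle+\langle(\Gamma_GF)e^G\rangle/\langle e^G\rangle .
$$

Iterating and comparing coefficients of $s_1\cdots s_k$, we obtain

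$$
\kappa(F,G_1,\dots,G_k)=\sum\langle\Gamma_{G_{i_k}}\cdots\Gamma_{G_{i_1}}F\rangle,
$$

where the sum is over the permutations $(i_1,\dots,i_k)$. Since $f$ is controlled, $k$ applications of Step 3 complete the proof. $\square$

For fixed $k$, the proof uses only finitely many derivatives of $f$, and cumulants are linear in $f$. Thus the results below for local $f$ also apply to weighted averages of local functions, in particular to $\mu$ and $\mu^2$. They also allow the derivative bounds of $f$ to carry a factor $n^{o(1)}$.

5.3. *Dependence on the parameter and on the data.* An *admissible ball* $S$ has center $\theta_0$ in a compact subset of $\Theta^{\mathrm o}$ and radius

$$
r=n^{-\gamma}/\rho,\qquad0<\gamma<\alpha/2,
$$

with $\gamma$ fixed. This radius exceeds $n^{-1/2}$ by a power of $n$. A bound holds *on $S$* if it holds uniformly for true values $\theta\in S$. All statements are also uniform in $\theta_0$ and in auxiliary indices. The concentric ball $3S$ lies in another admissible ball, so the results apply to it as well.

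Let $s_j=1-2y_j$ in the logistic case and $s_j=1$ in the Poisson case. Let $\Delta_jF$ be the change in $F(y)$ when $y_j$ is replaced by $y_j+s_j$. Let $\Delta^kF$ be the array $(\Delta_{j_1}\cdots\Delta_{j_k}F)$, restricted to distinct indices in the logistic case, and put $\Delta^0F=F$.

LEMMA 5.2. *Let $f$ be local and $k\ge0$. On every admissible ball $S$:*

(a) *for each $\varepsilon>0$, the event $\sup_{\tau\in S}B(\tau,y)\le n^\varepsilon$ is overwhelming;*

(b) $\sup_{\tau\in S}|\partial_\tau^k\langle f\rangle_\tau|\prec\rho^k$ *and* $\sup_{\tau\in S}|\partial^k_\tau\dot l(\tau)|\prec n\rho^k$;

(c) $\|\Delta^k\langle f\rangle_\tau\|_p\prec1$ *uniformly in $\tau\in S$.*

PROOF. By (5.5), Lemma 5.1 and Hölder's inequality,

$$
|\partial_\tau^k\langle f\rangle_\tau|\le CB^Cn^{k(1-1/p)}.\tag{5.9}
$$

Choose $p$ with $n^{1-1/p}\le n^{\gamma/2}\rho$, and work on the overwhelming event $B(\theta,y)\le n^\varepsilon/3$. Move along a segment from $\theta$ to $\tau\in S$. As long as $B\le n^\varepsilon$, (5.9) with $f=v_i$ shows that $\log B$ has changed by at most $Cn^{C\varepsilon-\gamma/2}$. For small $\varepsilon$ this tends to zero, so $B$ never reaches $n^\varepsilon$. This proves (a), and (b) follows from (5.9) and (5.4).

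For (c), put $e_j=\exp(s_jz_j'v)$. These functions form a weakly local family. Fix $j_1,\dots,j_k$, and write $e_J=\prod_{i\in J}e_{j_i}$ for $J\subset\{1,\dots,k\}$. Then

$$
\Delta_{j_1}\cdots\Delta_{j_k}\langle f\rangle=\sum_J(-1)^{k-|J|}\frac{\langle fe_J\rangle}{\langle e_J\rangle}.\tag{5.10}
$$

By Jensen's inequality, the common denominator $\prod_J\langle e_J\rangle$ is at least $B^{-C}$. The numerator is a fixed polynomial in the joint cumulants $\kappa_A$, $A\subset\{0,1,\dots,k\}$, where $0$ stands for $f$ and $i\geq1$ for $e_{j_i}$.

Treat the $\kappa_A$ as indeterminates. Split $\{0,\dots,k\}$ into two nonempty parts, and set to zero every $\kappa_A$ whose index set meets both. The moments then factorize, so the ratio in (5.10) depends only on the elements of $J$ in the part containing $0$. The alternating sum therefore vanishes. It follows that, in every monomial of the numerator, the sets $A$ connect $\{0,\dots,k\}$.

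Order the sets of such a monomial so that the first contains $0$ and each later set meets an earlier one. Raise the absolute value of the monomial to the power $p$. Sum first over the indices that are new in the last set, then over those new in the preceding set, and so on. Each step contributes at most $CB^C$, by Lemma 5.1, or by (5.2) if there is no new index. Now apply (a). $\square$

Let $\Pi_N$ denote interpolation by polynomials of total degree at most $N$, at a fixed unisolvent set of nodes rescaled to $S$.

LEMMA 5.3. *Let $\varphi$ be a smooth, possibly random, function with values in a Euclidean space. Suppose that on $S$, for some fixed $A$ and all $k$, $\sup_S|\partial^k\varphi|\prec n^A\rho^k$. Then, given $i$ and $K$, there is $N$ such that*

$$
\sup_S|\partial^i(\varphi-\Pi_N\varphi)|\prec n^{-K}.
$$

*If also $\varphi(\tau)\prec a$ uniformly in $\tau\in S$, then $\sup_S|\partial^i\varphi|\prec ar^{-i}$.*

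PROOF. Taylor's theorem bounds the first quantity by $Cr^{N+1-i}\sup_S|\partial^{N+1}\varphi|$, which is $\prec n^{A-\gamma(N+1)}r^{-i}$. Also, $|\partial^i\Pi_N\varphi|$ is at most $Cr^{-i}$ times the largest value of $|\varphi|$ at a node. $\square$

If the hypotheses hold on all admissible balls with a given center, we may let $\gamma\downarrow0$. The last bound then becomes $a\rho^i$.

LEMMA 5.4. *If $F$ is polynomially bounded and $\|\Delta^1F\|_2\prec a$, then $F-\mathrm E_\theta F\prec a$.*

PROOF. Put $W=1+\max_jb''(\eta_j)$, so that $W\prec1$. For polynomially bounded $G$, the Poincaré inequality for independent Bernoulli or Poisson variables gives

$$
\operatorname{var}(G\mid v)\le W\,\mathrm E(\|\Delta^1G\|_2^2\mid v).
$$

The derivative of $\mathrm E(G\mid v)$ in $\eta_j$ is $b''(\eta_j)\mathrm E(s_j\Delta_jG\mid v)$. The Gaussian Poincaré inequality then gives $\operatorname{var}_\theta G\le C\mathrm E_\theta(W^2\|\Delta^1G\|_2^2)$.

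Center $F$, take $G=F^k$ and use $|\Delta_jF^k|\le k|\Delta_jF|(|F|+\|\Delta^1F\|_2)^{k-1}$. The inequalities of Hölder and Young give

$$
\mathrm EF^{2k}\le C(\mathrm EF^k)^2+C\,\mathrm E(W\|\Delta^1F\|_2)^{2k}.
$$

Induction over $k=1,2,4,\dots$ completes the proof. $\square$

5.4. *Expandable statistics and slow functions.* Fix an admissible ball $S$. We use three definitions.

- A polynomially bounded, possibly complex, statistic $F$ is *basic* if $\|\Delta^kF\|_p\prec1$ on $S$ for all $k\ge0$ and all $p$.
- A statistic $F$ is *expandable* if, for every $K$, $F=\sum_\nu c_\nu F_\nu+O_\prec(n^{-K})$ on $S$. Here the sum is finite, the $F_\nu$ are uniformly basic, and the $c_\nu$ are constants with $\sum|c_\nu|\le n^{A}$ for some $A=A(K)$.
- A nonrandom function $\psi$ is *nearly polynomial* on $S$ if, for every $K$, it is within $O(n^{-K})$ on $S$ of a polynomial whose degree is bounded in $n$. It is *slow* if it is nearly polynomial on every admissible ball and bounded on $\Theta$ by a power of $n$.

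The statistics $1$ and $y_j$ are basic. By Lemma 5.2, so is $\langle f\rangle_\tau$ for $\tau\in3S$.

A polynomial of bounded degree that is at most $a$ in absolute value on a ball of radius $r$ has $i$th derivatives at most $Car^{-i}$ there. Applying this on larger admissible balls, we see that a slow function with $\psi\prec a$ satisfies

$$
\psi(\theta)-\psi(\theta_0)\prec a\rho r=an^{-\gamma}\quad\text{on }S.\tag{5.11}
$$

LEMMA 5.5. (a) *A product of two basic statistics is basic. If $F$ is real and basic and $\xi$ is a real number with $\xi\prec1$, then $e^{\mathrm i\xi F}$ is basic.*

(b) *If $F$ is basic, then $\sup_{\theta\in S}|\partial_\theta^k\mathrm E_\theta F|\prec\rho^k$.*

PROOF. Fix $j_1,\dots,j_k$, let $J=\{1,\dots,k\}$ and write $\Delta_A=\prod_{i\in A}\Delta_{j_i}$. The value of $F$ after the changes indexed by a set $J'$ is $\sum_{A\subset J'}\Delta_AF$. Möbius inversion gives

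$$
\Delta_J(FG)=\sum_{A\cup A'=J}\Delta_AF\,\Delta_{A'}G,\qquad\Delta_Je^{\mathrm i\xi F}=e^{\mathrm i\xi F}\sum_{\mathcal C}\prod_{A\in\mathcal C}(e^{\mathrm i\xi\Delta_AF}-1),
$$

where $\mathcal C$ runs over the coverings of $J$ by distinct nonempty subsets. In each product every index occurs in some factor. Hence the $\ell_p$ norm of the product is at most the product of the $\ell_p$ norms. Since $|e^{\mathrm ix}-1|\le|x|$, this proves (a).

For (b), write $v=Q(\sigma)^{-1/2}\zeta$ with $\zeta$ standard normal. The derivatives of $Q^{-1/2}$ have bounded spectral norm. So, for fixed $\zeta$, every $\theta$-derivative of $\eta_j$ is an affine function of $\zeta$ with bounded mean and variance. Consequently, the largest derivative of order at most $k$ of the conditional means $b'(\eta_j)$ is $\prec1$.

The mixed derivative of $\mathrm E(F\mid\zeta)$ with respect to the means indexed by $j_1,\dots,j_h$ is

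$$
\mathrm E(s_{j_1}\cdots s_{j_h}\Delta_{j_1}\cdots\Delta_{j_h}F\mid\zeta),
$$

except that it is zero for repeated indices in the logistic case. The claim follows from the chain rule and the bound $\|\Delta^hF\|_1\le n^{h(1-1/p)}\|\Delta^hF\|_p$. $\square$

By (a), sums and products of expandable statistics are expandable. So is any statistic that expandable statistics approximate to every polynomial order.

LEMMA 5.6. *Let each of $G(\tau)$, $G_1(\tau)$ and $G_2(\tau)$ be a partial derivative, of order zero or more, of $\langle f\rangle_\tau$ for some local $f$ or of a component of $\dot l(\tau)$.*

(a) *If a $\Theta$-valued statistic $\tilde\tau$ is expandable and lies in $3S$ on an overwhelming event, then $G(\tilde\tau)$ is expandable.*

(b) *If $F$ is expandable, then $\theta\mapsto\mathrm E_\theta\{FG_1(\theta)G_2(\theta)\}$ is nearly polynomial on $S$. The case $G_i=1$ is included.*

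(c) *If $F$ is expandable and $F\prec a$ on every admissible ball centered at $\theta$, then*

$$
\mathrm E_\theta(FU)\prec a\rho,\qquad\mathrm E_\theta[F\{UU'+\ddot l(\theta)\}]\prec a\rho^2 .
$$

PROOF. By Lemmas 5.2 and 5.3, $G(\tau)$ equals a polynomial in $\tau$ on $3S$, up to an error of any prescribed order. Its coefficients are linear combinations of values of $\langle f\rangle$ or $\dot l$ at the nodes, with weights bounded by a power of $n$. By (5.4) they are expandable. This proves (a), and reduces (b) to the case $G_1=G_2=1$.

Let $F_K=\sum c_\nu F_\nu$ approximate $F$ to order $n^{-K}$. By Lemma 5.5, the $k$th derivatives of $\mathrm E_\theta F_K$ are $\prec n^A\rho^k$. Lemma 5.3 now gives (b).

In (c), for large $K$, the same lemma bounds the first two derivatives of this function by $O_\prec(a/r)$ and $O_\prec(a/r^2)$. At the center these derivatives are $\mathrm E_\theta(F_KU)$ and $\mathrm E_\theta[F_K\{UU'+\ddot l(\theta)\}]$. Replacing $F_K$ by $F$ costs $O(n^{C-K})$, with $C$ independent of $K$. Finally, let $\gamma\downarrow0$. $\square$

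5.5. *Regarding Theorem* 2.1. By (iii) and Jensen's inequality, the Kullback–Leibler divergence between $\mathrm P_\theta$ and $\mathrm P_\tau$ is at least $2cn|\theta-\tau|^2$. Letting $\tau\to\theta$ gives the lower bound on $I(\theta)$.

Markov's inequality and (iii) give

$$
\mathrm P_\theta\{l(\tau)\ge l(\theta)-1\}\le2\exp(-cn|\tau-\theta|^2).
$$

On the overwhelming event $|y|\le n$, the function $l$ is $n^C$-Lipschitz. A union bound over a grid of polynomial size shows that $|\hat\theta-\theta|\le n^{-1/2}\log n$ on an overwhelming event. Thus $\hat\theta-\theta\prec n^{-1/2}$, and $\dot l(\hat\theta)=0$ on that event.

Let $S$ be admissible and $\tau\in S$. By (5.3)–(5.5) and Lemma 5.2(a), $\ddot l(\tau)\prec n$. Moreover,

$$
\Delta_j\dot l(\tau)=s_j(x_j',0)'-\kappa\Big(e_j,\sum_\nu\dot V_\nu\Big)\Big/\langle e_j\rangle .
$$

So (5.3) and Lemma 5.4 give $\dot l(\tau)-\mathrm E_\theta\dot l(\tau)\prec\sqrt n$. In particular, $U\prec\sqrt n$. Applying Lemma 5.3 to $\ddot l$ and to $\dot l-\mathrm E_\theta\dot l$, we obtain

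$$
\sup_{\tau\in S}|\partial^3_\tau l(\tau)|\prec n\rho,\qquad\ddot l(\theta)+I(\theta)\prec\sqrt n\,\rho=n\delta.\tag{5.12}
$$

Taylor expansion of $\dot l(\hat\theta)=0$ gives $U-I(\theta)(\hat\theta-\theta)\prec\rho$. Since $\rho/n=n^{-(1+\alpha)/2}$, this is (2.2). $\square$

We record the consequences needed for the bootstrap.

LEMMA 5.7. *The estimator $\hat\theta$ is expandable on every admissible ball. If $\psi$ is slow and $\psi\prec a$, then $\psi(\hat\theta)$ is expandable and $\psi(\hat\theta)-\psi(\theta)\prec a\delta$. If, in addition, $F$ is expandable and $F\prec1$ on every admissible ball centered at $\theta$, then*

$$
\mathrm E_\theta[F\{\psi(\hat\theta)-\psi(\theta)\}]\prec a\delta^2.\tag{5.13}
$$

PROOF. By Lemma 5.6(b), $I(\theta)$ is slow, and $I(\theta)\prec n$. By (5.11) and (5.12), the derivative of the map

$$
\tau\mapsto\tau+I(\theta_0)^{-1}\dot l(\tau)
$$

is $\prec n^{-\gamma}$, uniformly on $3S$. On an overwhelming event, $\hat\theta$ is a fixed point of this map and lies in $2S$.

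Iterate the map from $\theta_0$, projecting onto $\Theta$ if necessary. On an overwhelming event the iterates stay in $3S$, and the $i$th is within $n^{-i\gamma/2}$ of $\hat\theta$. Each iterate is expandable by Lemma 5.6(a). Hence so is $\hat\theta$, and so is $\psi(\hat\theta)$ by polynomial approximation.

Now center the ball at $\theta$. Let $\varphi$ be a polynomial approximating $\psi$ there to sufficiently high order. Its $i$th derivatives are $\prec ar^{-i}$. Since $\rho\le1/r\le\sqrt n$, (2.2) gives

$$
\psi(\hat\theta)-\psi(\theta)=\dot\varphi(\theta)'I(\theta)^{-1}U+O_\prec\{a/(nr^2)\}.
$$

This quantity is $\prec a/(r\sqrt n)=a\delta n^\gamma$. By Lemma 5.6(c), the expectation of its product with $F$ is $\prec a/(nr^2)=a\delta^2n^{2\gamma}$. Let $\gamma\downarrow0$. $\square$

5.6. *Regarding Propositions* 2.1 *and* 2.2. We have $\mathrm E(u_j\mid v)=h(\eta_j)$, where $h$ is the logistic function or $h(\eta)=1-\exp(-e^\eta)$. In both cases $h'$ is positive and bounded.

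For Proposition 2.1, let $T=\sum_{\mathcal M}\pm u_ju_k$, with signs chosen so that $\mathrm E_\theta T-\mathrm E_\tau T$ is the left side of (2.3). Given $v$, the statistic $T$ has bounded differences, and $\mathrm E(T\mid v)$ is $C\sqrt n$-Lipschitz in $v$. Hence $\log\mathrm Ee^{s(T-\mathrm ET)}\le Cns^2$ under both laws. By the Cauchy–Schwarz inequality, for $s>0$, the sum in (iii) is at most

$$
(\mathrm E_\theta e^{-sT}\,\mathrm E_\tau e^{sT})^{1/2}\le\exp\{-scn|\theta-\tau|/2+Cns^2\}.
$$

Optimizing over $s$ proves (iii).

For Proposition 2.2, condition (i) is clear, with $\lambda=1/\sigma_{\max}$. For a level $i$ of factor $a$,

$$
\sum_{k\ne i}|H_{ik}|-H_{ii}=(q-2)\sum_{j:\,i_a(j)=i}D_{jj}-1/\sigma_a .
$$

This gives (ii) and the stated values of $\alpha$. It remains to verify (2.3).

Take one pair of observations of the stated kind for each factor. Regard the $2q$ values $o_j+x_j'\beta$ as free parameters. Put $s^2=\sum_a\sigma_a$ and $r_a=\sigma_a/s^2$, so that $\sum_a r_a=1$. For the pair belonging to factor $a$,

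$$
P_a=\mathrm Eu_ju_k=\mathrm E\{h(c_1+s\zeta_1)h(c_2+s\zeta_2)\},
$$

where $c_1,c_2$ are the free parameters and $\zeta_1,\zeta_2$ are standard normal with correlation $r_a$.

Use the marginal probabilities as coordinates in place of the $c_i$. When these are held fixed, $c_i=c_i(s)$ satisfies $\mathrm E\{(c_i'+\zeta_i)h'(c_i+s\zeta_i)\}=0$. The function $G(x)=\mathrm E\{h(c_2+s\zeta_2)\mid\zeta_1=x\}$ is strictly increasing. Hence the contribution of the first factor to $\partial P_a/\partial s$ is

$$
\mathrm E[(c_1'+\zeta_1)h'(c_1+s\zeta_1)\{G(\zeta_1)-G(-c_1')\}]>0 .
$$

By symmetry, $\partial P_a/\partial s>0$. For $q\geq2$, Gaussian integration by parts also gives

$$
\partial P_a/\partial r_a=s^2\mathrm E\{h'(c_1+s\zeta_1)h'(c_2+s\zeta_2)\}>0 .
$$

With the marginals and all the $P_a$ fixed, an increase in $s$ would force every $r_a$ to decrease, contradicting $\sum r_a=1$. The same reasoning applies to differentials. So the map from the parameters to these probabilities is an injective immersion, and hence bi-Lipschitz on compact sets.

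Let $\mathcal M$ consist of all pairs sharing a level, including the diagonal. Write $\tau=(\tilde\beta',\tilde\sigma')'$. Summing the preceding bound over $cn$ groups of distinct pairs shows that the left side of (2.3) is at least $cn|\sigma-\tilde\sigma|$. The diagonal terms alone contribute at least

$$
c\sum_j|x_j'(\beta-\tilde\beta)|-Cn|\sigma-\tilde\sigma|.
$$

The sum here is at least $cn|\beta-\tilde\beta|$, because the $x_j$ are bounded and $\lambda_{\min}(X'X)\ge cn$. The two lower bounds together give (2.3). $\square$

5.7. *Regarding Theorem* 3.1. We treat both assertions at once. Put $a=\rho^2$ for a single target and $a=n$ for a local family. By Lemma 5.2(b) in the first case, and by (5.3) and (5.5) in the second, $\sum_\nu|\dot t_\nu(\tau)|^2\prec a$ on every admissible ball. This gives the bounds on $g_3$.

Lemma 5.3 gives $\sup_{\tau\in S}\sum_\nu|\ddot t_\nu(\tau)|^2\prec a\rho^2$. Write $I=I(\theta)$. By (2.2),

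$$
t_\nu(\hat\theta)-t_\nu(\theta)=\dot t_\nu(\theta)'I^{-1}U+R_\nu,\qquad\sum_\nu R_\nu^2\prec a\rho^2/n^2 .
$$

For nonrandom signs $c_\nu$, put $F=\sum_\nu c_\nu\dot t_\nu(\theta)\dot t_\nu(\theta)'$. Then (1.3) and the Cauchy–Schwarz inequality give

$$
\sum_\nu c_\nu(M_\nu-g_{1\nu})=\mathrm E_\theta(U'I^{-1}FI^{-1}U)+O_\prec(a\delta/n).
$$

The entries $F_{ik}$ are expandable and $\prec a$ on every admissible ball centered at $\theta$. By Lemma 5.6(c) and (5.12),

$$
\mathrm E_\theta(F_{ik}UU')=-\mathrm E_\theta\{F_{ik}\ddot l(\theta)\}+O_\prec(a\rho^2)=\mathrm E_\theta(F_{ik})\,I+O_\prec(an\delta).
$$

Thus $\sum_\nu c_\nu(M_\nu-g_{1\nu}-g_{3\nu})\prec a\delta/n$, uniformly in the signs. This proves (3.1) and (3.2). $\square$

5.8. *Regarding Proposition* 3.1. Take the rooted tree of depth $k$ in which every internal vertex has $d\ge2$ children, and label the root $1$. The tree has $n\in[d^k,2d^k]$ vertices, and its adjacency matrix $A$ has spectral norm at most $2\sqrt d$. Let

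$$
\eta_j=\beta+v_j,\qquad Q=I_n-A/(4\sqrt d).
$$

Conditions (i) and (ii) hold with $\lambda=1/2$. Since $\partial_\beta\mathrm Ey_j=\mathrm Eb''(\eta_j)\ge c$, Proposition 2.1 gives (iii).

Because $b''\le1/4$, we have $-\nabla^2V\ge-\frac54I_n+A/(4\sqrt d)$ entrywise. The series expansion of the propagator therefore gives, entrywise,

$$
\int_0^\infty\Phi(t,0)\,dt\ge\frac45\sum_{i\ge0}\Big(\frac A{5\sqrt d}\Big)^i .
$$

So $\partial_jRv_1\ge0$ for all $j$, and $\partial_jRv_1\ge\frac45(5\sqrt d)^{-k}$ at each of the $d^k$ leaves. Also, $b''(\eta)\ge e^{-|\eta|}/4$, so $\langle b''(\eta_j)\rangle\ge c/B$ by Jensen's inequality. By (5.5) and (5.8),

$$
-\dot t(\tau)=\sum_j\langle(\partial_jRv_1)\,b''(\eta_j)\rangle\ge cB^{-1}n^{1/2-\epsilon_d},\qquad\epsilon_d=\log5/\log d .
$$

By Lemma 5.2(a), $|t(0)-t(n^{-1/2})|\ge n^{-2\epsilon_d}$ on an event that is overwhelming under both parameter values.

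The Kullback–Leibler divergence between the two joint laws of $(y,v)$ is at most $1/8$. By Pinsker's inequality, the two laws of $y$ have common mass at least $3/4$. Since $\mathrm E_\theta(T-\mu)^2-g_1(\theta)=\mathrm E_\theta\{T-t(\theta)\}^2$, the two excess risks sum to at least $cn^{-4\epsilon_d}$. Choose $d$ so that $4\epsilon_d<\varepsilon$, and let $k\to\infty$. $\square$

5.9. *Regarding Theorem* 4.1. By Lemmas 5.6(a) and 5.7, the statistics $t(\hat\theta)$ and $w(\hat\theta)$ are expandable. We have

$$
M(\theta)=\mathrm E_\theta t(\hat\theta)^2-2\mathrm E_\theta\{t(\hat\theta)t(\theta)\}+\mathrm E_\theta\langle\mu^2\rangle_\theta .
$$

By Lemma 5.6(b), $M$ is slow, and $M\prec1$. Hence $M(\hat\theta)$ is expandable, and $d_1$ is slow for both choices of $\mathrm{mse}_1$.

If $\mathrm{mse}_1=M(\hat\theta)$, then (5.13) with $F=1$ gives $d_1\prec\delta^2$. If $\mathrm{mse}_1=w(\hat\theta)$, then

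$$
d_1(\theta)=\mathrm E_\theta\{w(\hat\theta)-w(\theta)\}-\mathrm E_\theta\{t(\hat\theta)-t(\theta)\}^2 .
$$

The last term is $\prec\delta^2$ by Theorem 3.1. By Lemma 5.2(b) and (2.2),

$$
w(\hat\theta)-w(\theta)=\dot w(\theta)'I(\theta)^{-1}U+O_\prec(\delta^2).
$$

Here $\dot w(\theta)$ is expandable and $\prec\rho$ on admissible balls centered at $\theta$. Lemma 5.6(c) therefore gives $d_1\prec\rho^2/n=\delta^2$ in this case too.

Finally, (4.1) gives

$$
d_{k+1}(\theta)=-\mathrm E_\theta\{d_k(\hat\theta)-d_k(\theta)\}.
$$

Suppose that $d_k$ is slow and $d_k\prec\delta^{2k}$. Then $d_{k+1}$ is slow by Lemmas 5.7 and 5.6(b), and $d_{k+1}\prec\delta^{2k+2}$ by (5.13). This proves (4.2) by induction. It also gives $\mathrm{mse}_k-\mathrm{mse}_1=-\sum_{i<k}d_i(\hat\theta)\prec\delta^2$. Corollary 4.1 follows from Proposition 2.2. $\square$

5.10. *Regarding Theorem* 4.2. Let $h_\tau$ and $\chi_\tau$ be the density and characteristic function of $\mu(v,\tau)$ under $\pi_\tau$. Integrating by parts $N$ times in the direction $z$ gives

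$$
|\xi|^N|\chi_\tau(\xi)|\le C\langle(\Omega+\|y\|_\infty)^C\rangle_\tau .
$$

On an admissible ball the right side is $\prec1$. Hence $\sup_x|h_\tau^{(i)}(x)|\prec1$ for every $i$.

For each $\varepsilon>0$, the frequencies $|\xi|>n^\varepsilon$ contribute a negligible amount to the Fourier inversion formula for $h_\tau^{(i)}$. By a diagonal argument, the same is true of $|\xi|>\Xi_n$ for some sequence $\Xi_n=n^{o(1)}$. For $|\xi|\le\Xi_n$, the remark after Lemma 5.1 lets us treat $e^{\mathrm i\xi\mu}$ as a local function.

We prove by induction that $q_k$ is slow and $q_k\prec\delta^{2k}$. In Steps 1–3 we assume this only for indices below $k$. Then $T_k=t(\hat\theta)+\psi(\hat\theta)$, where $\psi$ is slow and $\psi\prec1$. Put

$$
\Psi(x,\theta)=\mathrm P_\theta(\mu-T_k\le x),\qquad\text{so that}\qquad\Psi_x(x,\theta)=\mathrm E_\theta h_\theta(x+T_k).
$$

All $x$-derivatives of $\Psi$ are $\prec1$. By Markov's inequality, $q_k\prec1$, and $q_k$ is bounded on $\Theta$ by a power of $n$.

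*Step 1: a lower bound on the density.* Given $y$, the variable $\mu-t(\theta)$ is centered and log-concave, with bounded variance. The distribution function $F$ of such a variable satisfies $F'\ge c\min(F,1-F)$ [Bobkov (1999)] and $1/e\le F(0)\le1-1/e$ [Lovász and Vempala (2007)]. Thus $F'\ge c(1-F)$ on $[0,\infty)$ and $F'\ge cF$ on $(-\infty,0]$. These two inequalities survive averaging over $y$.

Since $T_k=t(\theta)+\psi(\theta)+O_\prec(\delta)$, it follows that $\Psi_x\ge c\min(\Psi,1-\Psi)-O_\prec(\delta)$, uniformly in $x$. Hence, for large $n$, $\Psi_x$ is bounded below wherever $\Psi$ is close to $\omega$, and there

$$
|x-q_k(\theta)|\le C|\Psi(x,\theta)-\omega|.\tag{5.14}
$$

*Step 2: the distribution function is slow.* On an admissible ball $S$, the statistic $T_k-t(\theta_0)-\psi(\theta_0)$ is expandable and $\prec n^{-\gamma}$. Apply Lemma 5.5(a) to $t(\theta_0)$, and expand the exponential of this remainder by Taylor's theorem. This shows that $e^{-\mathrm i\xi T_k}$ is expandable, uniformly in $|\xi|\le\Xi_n$.

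By Lemma 5.6(b), $\mathrm E_\theta\{\chi_\theta(\xi)e^{-\mathrm i\xi T_k}\}$ is nearly polynomial, uniformly in these $\xi$. Fourier inversion shows that $\partial_x^i\Psi(x,\cdot)$ is slow for $i\ge1$, uniformly in $x$. Since $\Psi(-n,\theta)$ is negligible, integration gives the same for $i=0$ and $|x|\le n$. Approximating the inversion integral by Riemann sums also shows that $h_{\theta_0}(x+T_k)$ is expandable for $|x|\le n$.

*Step 3: the quantile is slow.* Put $x_0=q_k(\theta_0)$. By (5.11), both $\Psi(x_0,\theta)-\omega$ and $\Psi_x(x_0,\theta)-\Psi_x(x_0,\theta_0)$ are $\prec n^{-\gamma}$ on $S$. By (5.14), so is $q_k(\theta)-x_0$. Starting from $x_0$, define

$$
x_{i+1}(\theta)=x_i(\theta)-\frac{\Psi(x_i(\theta),\theta)-\omega}{\Psi_x(x_0,\theta_0)} .
$$

The mean value theorem gives $x_i(\theta)-q_k(\theta)\prec n^{-(i+1)\gamma}$. In each step $\Psi$ can be replaced, to any order, by a Taylor polynomial in $x$ about $x_0$, whose coefficients are nearly polynomial by Step 2. So every $x_i$ is nearly polynomial on $S$, and $q_k$ is slow.

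*Step 4: the gain.* We know that $q_0\prec1$. Suppose that $q_k\prec\delta^{2k}$. By Lemma 5.7, $q_k(\hat\theta)-q_k(\theta)\prec\delta^{2k+1}$. Conditioning on $y$ gives

$$
\mathrm P_\theta(\mu\le T_{k+1})-\omega=\mathrm E_\theta\big[h_\theta\{T_k+q_k(\theta)\}\{q_k(\hat\theta)-q_k(\theta)\}\big]+O_\prec(\delta^{4k+2}).
$$

By Step 2 and (5.13), this is $\prec\delta^{2k+2}$, which is (4.3) for $k+1$. Applying (5.14) to $T_{k+1}$ at $x=0$ gives $q_{k+1}\prec\delta^{2k+2}$. This completes the induction. $\square$
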